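\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\BI}{BI}
\DeclareMathOperator{\Burch}{Burch}
\DeclareMathOperator{\syz}{syz}
\def\fn{\mathfrak{n}}
\def\fm{\mathfrak{m}}

\begin{document}

\title[Burch index and summands of syzygies]{Burch index, Koszul relations and summands of syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a local ring of depth zero and Burch index at least $2$, the residue field splits off from all high syzygies of every non-free module. We prove this theorem of Dao and Eisenbud by a short chase in the minimal free resolution. The chase applies to every syzygy from the fifth on, a sharp range that DeBellevue and Miller reached by means of differential graded algebras and bar resolutions.
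\end{abstract}

\maketitle

\section*{Introduction}

Let $(R,\fm,k)$ be a Noetherian local ring of depth $0$ that is not a field, and write its completion as $S/I$, with $(S,\fn)$ regular and $I\subseteq\fn^2$. Refining the notion of a Burch ring from \cite{DKT}, Dao and Eisenbud \cite{DE} introduced the \emph{Burch index}
$$
\Burch(R)=\dim_k\frac{\fn}{I\fn:(I:\fn)}.
$$
They proved that if it is at least $2$, then for every non-free module $M$ the residue field is a direct summand of $\syz_i^R(M)$ for some $i\leq 5$ and all $i\geq 7$, and the entries of each matrix in the minimal free resolution of $M$, from the sixth on, generate $\fm$. DeBellevue and Miller \cite{DM} later found the summand for all $i\geq5$. The purpose of this paper is to give an elementary proof of the following statement, which contains these results.

\begin{thm}\label{intro}
Let $(R,\fm,k)$ be a local ring of depth $0$ with $\Burch(R)\geq2$, and let $M$ be a non-free $R$-module. For every $i\geq4$, the entries of the $i$-th matrix in the minimal free resolution of $M$ generate $\fm$, and $k$ is a direct summand of $\syz^R_{i+1}(M)$.
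\end{thm}

Theorem~\ref{main} adds the part of the main theorem of \cite{DE} that concerns Burch index $1$.

The proof in \cite{DE} uses $\Tor$ against the ideals of colength $2$ to control the entries of two consecutive matrices taken together. This yields one summand, which is then propagated by a theorem of Gulliksen \cite{G} on the resolution of $k$. The proof in \cite{DM} builds a non-minimal bar resolution out of differential graded resolutions of $R$ and $M$ over $S$, exhibits cycles in it, and transfers them to the minimal resolution. Both rely on a lemma going back to Kustin and Vraciu \cite[Lemma 4.1]{KV}. It says that if $\sigma$ lifts a socle element, $\sigma y$ is a minimal generator of $I$, and $y$ is a coordinate of $d(u)$, then $\sigma u$ is a minimal generator of the kernel of the differential $d$.

Our observation is that \emph{the two factors $\sigma$ and $y$ can be exchanged in this lemma}. The exchanged form applies to every resolution, since $\sigma$ times a basis element of positive degree is always a boundary. One Koszul relation then gives the assertion about entries, and the original form of the lemma gives the summand. Nothing else is needed for Theorem~\ref{intro}: there is no $\Tor$ computation, no propagation step, no information about the resolution of $k$, and no multiplicative structure. For Burch index $1$ we keep a short $\Tor$ computation from \cite{DE}, and a Koszul relation takes the place of Gulliksen's theorem.

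Section~\ref{defs} proves the symmetric form of the lemma, Section~\ref{linear} contains the chase, and Section~\ref{summands} deduces the results on summands. No result from the papers cited is assumed in the proofs.

\section{Definitions and a test for minimal generators}\label{defs}

Rings are commutative, Noetherian and local, and modules are finitely generated. (The graded versions of the results follow by localization.) We write $(F,d)$ for the minimal free resolution of an $R$-module $M$, and $J_i(M)$ for the ideal generated by the entries of $d_i\colon F_i\to F_{i-1}$. Thus, for $i\geq1$,
$$
\syz^R_{i+1}(M)=\ker d_i=d(F_{i+1})\subseteq J_{i+1}(M)F_i .
$$
If $R$ has depth $0$ and $M$ is not free, then no $F_i$ is zero, because $\soc(R)F_i\subseteq\ker d_i$ for $i\geq 1$. Recall also that $k$ is a direct summand of a module $N$ exactly when $\soc N\not\subseteq\fm N$.

\begin{definition}[\cite{DE}]
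Suppose that $R$ has depth $0$ and is not a field, and fix a presentation $\hat R=S/I$ with $(S,\fn)$ regular and $I\subseteq\fn^2$. The ideal $I\fn:(I:\fn)$ lies between $\fn^2$ and $\fn$. The contraction to $R$ of its image in $\hat R$ is the \emph{Burch ideal} $\BI(R)$, and $\Burch(R)=\dim_k\fm/\BI(R)$. A field has Burch index $0$, and $R$ is called \emph{Burch} if $\Burch(R)\geq1$.
\end{definition}

Minimal resolutions, the ideals $J_i(M)$ and $\BI(R)$, and the condition $\soc N\not\subseteq\fm N$ are all compatible with completion. In proofs about rings of depth $0$ we therefore take $R=S/I$, and we use the same letter for an element of $S$ and its image in $R$. Since $I:\fn\subseteq\fn$, the definition says:
\begin{equation}\label{partner}
\text{if $y\in\fm\setminus\BI(R)$, there is $\sigma\in\fn$ with $\sigma\fm=0$ in $R$ and $\sigma y\notin\fn I$ in $S$.}
\end{equation}

The next proof is that of \cite[Proposition 3.4]{DE}, which comes from \cite[Lemma 4.1]{KV} and \cite[Proposition 3.4]{DKT}, except that we do not ask $a$ to lift a socle element.

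\begin{prop}\label{test}
Let $(S,\fn)$ be a local ring, let $(R,\fm)$ be a quotient $S/I$, and let $A\colon R^p\to R^q$ be a matrix with entries in $\fm$. Suppose that $a,b\in\fn$ satisfy $ab\notin\fn I$. If $u\in R^p$ and $b$ is a coordinate of $A(u)$, then $au\notin\fm\ker A$.
\end{prop}

\begin{proof}
Lift the row of $A$ that computes this coordinate to a linear map $\ell\colon S^p\to\fn$. If $Z\subseteq S^p$ is the preimage of $\ker A$, then $\ell(Z)\subseteq I$. Hence $\ell$ carries $\fn Z+IS^p$, the preimage of $\fm\ker A$, into $\fn I$. But a lift $\tilde u$ of $u$ has $\ell(\tilde u)\in b+I$, so $\ell(a\tilde u)\equiv ab\not\equiv0 \pmod{\fn I}$.
\end{proof}

The choice $(a,b)=(\sigma,y)$ recovers the known lemma.

\begin{cor}\label{split}
Suppose that $R$ is Burch of depth $0$. If $J_i(M)\not\subseteq\BI(R)$ for some $i\geq1$, then $k$ is a direct summand of $\syz^R_{i+1}(M)$.
\end{cor}

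\begin{proof}
For some $u\in F_i$, the vector $d(u)$ has a coordinate $y\notin\BI(R)$. Take $\sigma$ as in \eqref{partner}. Then $\sigma u$ lies in the socle of $\ker d_i$, and by Proposition~\ref{test} it is not in $\fm\ker d_i$.
\end{proof}

\section{Burch index and entries of resolutions}\label{linear}

We now make the opposite choice, $(a,b)=(y,\sigma)$.

\begin{thm}\label{entries}
Suppose that $R$ is Burch of depth $0$. Let $M$ be a non-free $R$-module, and let $i\geq4$.
\begin{enumerate}
\item $J_i(M)+(y)=\fm$ for every $y\in\fm\setminus\BI(R)$.
\item If $\Burch(R)\geq2$, then $J_i(M)=\fm$.
\end{enumerate}
\end{thm}

\begin{proof}
$(1)$ Take $\sigma$ as in \eqref{partner}, let $e$ be a basis element of $F_{i-3}$, and let $x\in\fm$ be arbitrary. Since $\sigma\fm=0$ and $F$ is minimal and exact in positive degrees, we can choose first $u\in F_{i-2}$ and then $v,w\in F_{i-1}$ with
$$
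d(u)=\sigma e,\qquad d(v)=xu,\qquad d(w)=yu .
$$
As $\sigma$ is a coordinate of $d(u)$, Proposition~\ref{test} shows that $yu\notin\fm\ker d_{i-2}=d(\fm F_{i-1})$. Thus some coordinate of $w$ is a unit. Now $xw-yv$ is a cycle, so
$$
xw-yv\in J_i(M)F_{i-1}.
$$
Reading off that coordinate gives $x\in J_i(M)+(y)$.

$(2)$ If $J_i(M)$ were contained in $\BI(R)$, then $(1)$ would give $\fm=\BI(R)+(y)$, and so $\Burch(R)\leq1$. We may therefore apply $(1)$ with $y\in J_i(M)$.
\end{proof}

\begin{remark}
The element $u$ shows that $\ker d_{i-2}$ is a Burch submodule of $F_{i-2}$ in the sense of Dey and Kobayashi \cite{DK}. Part $(1)$ is an analogue over $R$ of the statement about the $S$-free resolution of $I$ that underlies \cite[Theorem 2.4]{DE}, and cycles of the shape $xw-yv$ occur in that $S$-free resolution as the ``Burch cycles'' of \cite[Section 2]{DM}. The point here is that they can be produced directly in the minimal resolution of an arbitrary non-free $R$-module.
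\end{remark}

\section{Burch index and summands of syzygies}\label{summands}

The following is \cite[Theorem 3.1]{DE}, with its first part in the sharper form of \cite[Theorem A]{DM}. Theorem~\ref{intro} is the combination of that part with Theorem~\ref{entries}$(2)$.

\begin{thm}\label{main}
Suppose that $(R,\fm,k)$ has depth $0$ and embedding dimension at least $2$, and let $M$ be a non-free $R$-module.
\begin{enumerate}
\item If $\Burch(R)\geq2$, then $\syz_i^R(M)$ has a direct summand $k$ for every $i\geq5$.
\item If $R$ is Burch and $\syz^R_s(\BI(R))$ has a direct summand $k$ for some $s\geq1$, then so does $\syz_i^R(M)$ for some $i\in\{s+3,s+4\}$ and for every $i\geq s+6$.
\end{enumerate}
In particular, for a Burch ring $R$ with $\fm^2\neq0$, all high syzygies of all non-free modules have a direct summand $k$ if and only if some syzygy of $\BI(R)$ has one.
\end{thm}

\begin{remark}
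The proviso $\fm^2\neq0$ is not stated in \cite{DE}, but it is necessary. When $\fm^2=0$ we have $I=\fn^2$ and $\BI(R)=0$, whereas $\syz_i^R(M)$ is a nonzero $k$-vector space for every $i\geq1$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $B=\BI(R)$.

$(1)$ Apply Corollary~\ref{split} to Theorem~\ref{entries}$(2)$.

$(2)$ Following \cite[Proposition 3.3]{DE}, note that
$$
\Tor^R_{s+2}(M,R/B)\cong\Tor^R_1(M,\syz_s^R(B))
$$
has the nonzero vector space $\Tor_1^R(M,k)$ as a direct summand. It is therefore not free over the local ring $R/B$, which is not a field. So $d_{s+2}$ and $d_{s+3}$ cannot both vanish modulo $B$, and Corollary~\ref{split} gives a summand $k$ in $\syz^R_{s+3}(M)$ or $\syz^R_{s+4}(M)$.

Next, take minimal generators $x,y,\dots$ of $\fm$ with $y\notin B$. Then $y\in J_1(k)$, and the Koszul relation $(y,-x,0,\dots,0)$ shows that $y\in J_2(k)$. By Corollary~\ref{split}, $k$ is a summand of $\syz_2^R(k)$ and of $\syz_3^R(k)$, hence of $\syz^R_n(k)$ for every $n\geq2$, since such an $n$ is a sum of $2$'s and $3$'s. Thus $k$ is a summand of $\syz_i^R(M)$ for all $i\geq s+6$.

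In the last assertion, ``if'' follows from $(2)$; a summand $k$ of $B$ itself gives one of $\syz_2^R(B)$, as just shown. For ``only if'', take $M=R/B$, which is not free because $0\neq\fm^2\subseteq B\subseteq\fm$.
\end{proof}

\begin{example}
Both bounds in Theorem~\ref{intro} are optimal. According to the computation reported in \cite[Example 3.6]{DE}, for $k=\mathbb Z/(101)$ the ring $R=k[x,y,z]/(x,y,z)(x^3,y^3,z^3)$ has Burch index $3$, and the fourth syzygy of $M=R/(xyz)$ has no summand $k$. Corollary~\ref{split} then forces $J_3(M)\subseteq\BI(R)=\fm^2$.
\end{example}

\end{document}
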